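# Precise Asymptotics of Optimal Bagging

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the smallest squared prediction risk that bagging can achieve when the base learner is unrestricted. The setting is linear regression with Gaussian features, Gaussian noise and a random signal, with sample size $n$, feature size $p$ and subsample size $k$ growing proportionally. For every ensemble size $M$, we identify the optimal base learner and compute the limit of its ensemble risk. The limit is an integral against the spectral measure of a Markov chain on subsamples. The moments of this measure solve a triangular system of scalar contractions. For Gaussian signals the risk is a continued fraction.

As $M\to\infty$, the optimal risk is the error at the first fixed point of full-data state evolution beyond the Bayes fixed point of one subsample. So whenever approximate message passing (AMP) is Bayes-optimal, arbitrarily small subsample ratios lose nothing. In the hard phase of a first-order transition, the optimal risk jumps. It equals the AMP risk when $k/p$ is below the information-theoretic threshold, although the learners have unlimited computation, and it equals the full-data Bayes risk above that threshold.

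## 1 Introduction

Bagging [Bre96] and subagging [BY02] fit a learner to many random subsamples and average the fits. The outcome depends on three choices: the base learner, the subsample size $k$ and the ensemble size $M$.

Exact high-dimensional risk formulas are available for a growing list of base learners (Table 1). Koriyama, Patil, Du, Tan and Bellec [KPD+24] treat general convex regularized M-estimators. They find numerically that tuning $k$ and the penalty together can beat tuning the penalty alone, and that the best $k$ can be smaller than $p$. These results compare procedures within one family. They do not say how well bagging can possibly do, or how large the subsamples must be to do that well.

The obvious candidate, the Bayes estimator on each subsample, is optimal for $M=1$. For larger $M$, averaging removes variance but not bias, so the members should overfit [SK95]. Finding the best way to overfit is an optimization over all functions of $k$ samples in dimension $p$. We solve this problem in the proportional regime.

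| Reference | Base learner | Result |
|---|---|---|
| [LJB20] | Least squares | Risk of a given ensemble |
| [PDK23] | Ridge | Risk of a given ensemble |
| [BK24] | Robust and logistic regression | Risk of a given ensemble |
| [CVD+24] | Ridge-penalized generalized linear models | Risk of a given ensemble |
| [KPD+24] | Convex regularized M-estimators | Risk of a given ensemble |
| This paper | Arbitrary | Minimum risk over all ensembles |

*Table 1. Exact asymptotics for bagging. Several of the earlier works allow more general noise or features than we do.*

### 1.1 Summary of results and paper outline

**(a) Optimal risk.** Section 3 gives the optimal base learner in finite samples (Proposition 1). It then gives the limiting optimal risk for every $M$ and every subsample ratio outside a countable set (Theorems 2 and 3). The formula is a lower bound for any base learner, including trees and neural networks, and it is attained.

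**(b) Subsample size.** Section 4.1 evaluates the limit $M\to\infty$ (Theorem 5). The answer is a step function of $k/n$. Its jumps can occur only where the Bayes estimator on one subsample has a phase transition (Corollary 6).

**(c) Ensemble size.** Section 4.2 shows that with small subsamples the optimal risk approaches its limit more slowly than $1/M$. In that case no base learner of bounded risk is exactly optimal (Proposition 7).

Section 5 lists open problems. The proofs are in the supplement.

### 1.2 Other related work

The limiting Bayes risk of the linear model was predicted by the replica method [Tan02] and proved in [RP19, BMDK20, B+19]. It is the main external input to our proofs. Averaging over disjoint subsamples is studied for ridge regression in [DS20].

The AMP risk is conjectured to be optimal in polynomial time; see [CM22], which also proves that it bounds convex penalized least squares from below. In rank-one matrix models, AMP is optimal among polynomials of constant degree [MW25], growing degree [Li26] and degree $o(n)$ [FJSW26]. Our learners are arbitrary functions of a constant fraction of the data, and we locate the exact fraction at which the AMP barrier disappears.

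The method borrows from several sources.

- Our Markov chain is a variant of data augmentation, whose operator is known to be positive [LWK94].
- The series for the optimal learner resembles iterated bootstrap bias correction [HM88].
- The analysis uses the cavity method [Tal11]; see [SS26] for its use on a single posterior.
- The limit equations have the form of dynamical mean-field equations [SZ82].
- Identifying a correlation between overlapping subsamples through a scalar contraction is the idea of [BK24, KPD+24]. We apply it at every lag of the chain.

### 1.3 Notation

We write $[n]=\{1,\dots,n\}$, $D=(x_i,y_i)_{i\in[n]}$ and $D_I=(x_i,y_i)_{i\in I}$. The $N(0,s)$ density is $\phi_s$. For real $M\ge1$ and $\lambda\in[0,1]$,
$$\kappa_M(\lambda)=\tfrac1M+\big(1-\tfrac1M\big)\lambda .$$

## 2 Setup and assumptions

**Assumption A (Data distribution).** The responses are $y_i=x_i^\top\theta+z_i$, where $x_i\sim N(0,I_p/p)$, $z_i\sim N(0,\sigma^2)$ with $\sigma>0$, and $\theta_j\sim F_\theta$, all independent. The law $F_\theta$ has finite moments of all orders and is not a point mass. Moreover $n/p\to\delta\in(0,\infty)$.

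**Assumption B (Sampling strategy).** The sets $I_1,\dots,I_M\subset[n]$ are i.i.d. and independent of $(\theta,D)$. Their law is invariant under permutations of $[n]$, and $|I_1|/n\to c\in(0,1)$ in probability.

This covers subagging with $k/n\to c$. It also covers the ordinary bootstrap, for which $c=1-\exp(-1)$.

A *base learner* is any square-integrable function $h(I,D_I)\in\mathbb R^p$. It may depend on $n$, $p$, $M$ and the model. The optimal risk is
$$R^\star_M=\inf_{h_1,\dots,h_M}\ \frac1p\,\mathbb E\Big\|\frac1M\sum_{m=1}^M h_m(I_m,D_{I_m})-\theta\Big\|^2 .$$

Several apparent enlargements of this class leave $R_M^\star$ unchanged. Fixed weights can be absorbed into $h_m$. Independent randomization, such as bootstrap multiplicities, can be averaged out by Jensen's inequality. A nonlinear predictor $f$ can be replaced by its linear projection $p\,\mathbb E_{x}[xf(x)]$, which commutes with averaging and does not increase the excess prediction risk.

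For a common learner $h$, write $R_M(h)$ for the ensemble risk and $R_\infty(h)$ for the risk of the full ensemble $\mathbb E[h(I,D_I)\mid D]$. Then
$$R_M(h)=\tfrac1M R_1(h)+\big(1-\tfrac1M\big)R_\infty(h). \tag{1}$$

Let $\Theta\sim F_\theta$ and $\rho=\mathbb E\Theta^2$. Let $\mathrm{mmse}(\gamma)$ be the minimum mean squared error for estimating $\Theta$ from $\gamma\Theta+\sqrt\gamma H$, with $H\sim N(0,1)$ independent. Define
$$\Delta(\gamma)=\gamma\big(\sigma^2+\mathrm{mmse}(\gamma)\big),\qquad \Phi_\alpha(\gamma)=\int_1^\gamma\frac{\Delta(g)-\alpha}{2g}\,dg .$$
The roots of $\Delta(\gamma)=\alpha$ are the fixed points of state evolution with $\alpha p$ samples. Bayes AMP reaches the smallest root $\gamma_{\rm AMP}(\alpha)$ and has risk $\mathrm{mmse}(\gamma_{\rm AMP}(\alpha))$; see [CM22].

Call $\alpha$ *regular* if $\Phi_\alpha$ has a unique minimizer $\gamma_{\rm B}(\alpha)$. The minimizers increase with $\alpha$, so all but countably many $\alpha$ are regular. The following fact is the linear case of the overlap and generalization error theorems of [B+19].

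**Fact.** *Consider the model with $k$ samples, where $k/p\to\alpha$ and $\alpha$ is regular. Let $\theta'$ be a draw from the posterior. Then the Bayes risk tends to $\mathrm{mmse}(\gamma_{\rm B}(\alpha))$, and $|\theta^\top\theta'|/p\to\rho-\mathrm{mmse}(\gamma_{\rm B}(\alpha))$ in probability.*

**Assumption C (Regularity).** The value $c\delta$ is regular.

Assumptions A–C hold throughout. Put $\gamma_0=\gamma_{\rm B}(c\delta)$ and $e_0=\mathrm{mmse}(\gamma_0)>0$. Because $\gamma_0$ minimizes $\Phi_{c\delta}$,
$$\gamma_0(\sigma^2+e_0)=c\delta,\qquad \Delta'(\gamma_0)\ge0. \tag{2}$$
The scalar posterior is
$$\pi_b(d\vartheta)=Z(b)^{-1}\exp(b\vartheta-\gamma_0\vartheta^2/2)\,F_\theta(d\vartheta).$$
We write $\eta(b)$ for its mean. Its variance is $\eta'(b)$.

## 3 Risk characterization

### 3.1 The optimal base learner

Give the space of base learners the inner product $(h,g)=\mathbb E[h^\top g]/p$. With $I'$ an independent copy of $I$, define
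$$\hat\theta=\mathbb E[\theta\mid I,D_I],\qquad \mathcal Kh=\mathbb E[h(I',D_{I'})\mid I,D_I].$$
Thus $\mathcal Kh$ is one learner's best prediction of what another learner will report.

**Proposition 1 (Finite-sample optimum).** *The operator $\mathcal K$ is self-adjoint with spectrum in $[0,1]$. The risk $R_M^\star$ is attained by the common learner*
$$h^\star_M=\kappa_M(\mathcal K)^{-1}\hat\theta=\sum_{t\ge0}\big(1-\tfrac1M\big)^t(1-\mathcal K)^t\hat\theta .$$
*If $\mu_n$ is the spectral measure of $\hat\theta$ for $\mathcal K$, then $R_M^\star=\rho-\int\kappa_M^{-1}\,d\mu_n$.*

The operator $\mathcal K$ generates a stationary Markov chain on subsamples. One step draws a signal from the current posterior, completes the dataset with fresh samples from that signal, and draws a new subsample. The $t$-th moment of $\mu_n$ is the correlation between posterior means $t$ steps apart. The main work is to compute these correlations.

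### 3.2 Asymptotics of the optimal risk

**System 1 (Correlations along the chain).** The unknowns are sequences $(Q_t)_{t\ge0}$ and $(C_t)_{t\ge0}$ such that $C_0=\gamma_0$ and $(C_{|s-t|})_{s,t\ge0}$ is positive semidefinite. Let $(\xi_t)$ be centered Gaussian with this covariance, and let $\Theta_0\sim F_\theta$ be independent of it. Define recursively
$$B_t=\xi_t+C_t\Theta_0+\sum_{u=1}^t(C_{t-u}-C_{t-u+1})\Theta_u,\qquad \Theta_{t+1}\sim\pi_{B_t}, \tag{3}$$
using fresh randomness for each draw. The equations are, for all $t\ge0$,
$$Q_t=\mathbb E[\eta(B_0)\eta(B_t)], \tag{4a}$$
$$(\sigma^2+e_0)\,C_t=\delta c^{t+1}-\sum_{s=1}^tc^s(Q_{s-1}-Q_s)\,C_{t-s}. \tag{4b}$$

**Theorem 2 (Existence and uniqueness).** *System 1 has a unique solution. Given the earlier terms, $C_t$ is the fixed point of a $c^t$-Lipschitz scalar map for each $t\ge1$. There are finite measures $\mu,\nu$ on $[0,1]$ with $Q_t=\int\lambda^t\,d\mu$ and $C_t=\int\lambda^t\,d\nu$.*

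**Theorem 3 (Optimal risk).** *For every integer $M\ge1$,*
$$R^\star_M\ \longrightarrow\ \mathcal R(M):=\rho-\int\frac{M}{1+(M-1)\lambda}\,\mu(d\lambda). \tag{5}$$

Expanding the integrand gives
$$\mathcal R(M)=\rho-\sum_{t\ge0}\big(1-\tfrac1M\big)^t\sum_{s=0}^t(-1)^s\binom ts Q_s .$$
The terms of the outer sum are nonnegative and decay geometrically.

### 3.3 Interpretation of the parameters

The number $Q_t$ is the limiting inner product, divided by $p$, of posterior means $t$ steps apart. The number $C_t$ is the same quantity for the residuals (scaled by $\sigma^{-2}$) on the samples that survive all $t$ steps. The process $(\Theta_t,B_t)$ describes one signal coordinate and its effective observation.

Bagging the posterior mean itself has limiting risk $\rho-2Q_0+Q_0/M+(1-1/M)Q_1$. This involves only the lag-one equations, which are the counterpart of System 1b in [KPD+24]. The optimum involves every lag.

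We use (5) to define $\mathcal R(M)$ for all real $M\ge1$, and set $\Gamma(M)=\int\kappa_M^{-1}\,d\nu$. Both functions are continuous and monotone. We write $\mathcal R(\infty)$ and $\Gamma(\infty)$ for their limits. The next result shows that $\Gamma(M)$ is the effective signal-to-noise ratio of the ensemble.

**Proposition 4 (Effective signal-to-noise ratio).** *Let $M\ge1$ be real and put $w=1+c(M-1)$. Then:*

1. $\Gamma(M)\,\big(\sigma^2+\mathcal R(w)\big)=c\delta M/w$.
2. $\mathcal R(M)\ge\mathrm{mmse}(\Gamma(M))$, *with equality if $F_\theta$ is Gaussian.*
3. $\mathcal R(\infty)=\mathrm{mmse}(\Gamma(\infty))$.

Here $w$ is the expected number of bags containing a given sample of a given bag. Part 1 says that the residual of a sample is only as accurate as an ensemble of those $w$ bags can make it.

## 4 Subsample size and ensemble size

### 4.1 Large ensembles

Since $\Delta(\gamma_0)=c\delta<\delta$ and $\Delta(\gamma)\to\infty$ as $\gamma\to\infty$, we can define
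$$\gamma^\dagger=\min\{\gamma>\gamma_0:\ \Delta(\gamma)=\delta\}.$$
This is the limit of full-data state evolution started from the Bayes solution on one subsample.

**Theorem 5 (Limit of bagging).** *We have*
$$\lim_{M\to\infty}\lim_{n\to\infty}R_M^\star=\mathrm{mmse}(\gamma^\dagger).$$
*Moreover, every sequence of base learners with $\sup_nR_1(h)<\infty$ satisfies $\liminf_nR_\infty(h)\ge\mathrm{mmse}(\gamma^\dagger)$. Such learners come arbitrarily close to this bound.*

Since $R_M(h)\ge R_\infty(h)$, the second statement also applies to ensemble sizes that grow with $n$ at any rate.

Sparse and discrete signals at low noise typically have one first-order transition [Tan02, B+19]. By this we mean that $\Delta$ is strictly increasing, then strictly decreasing, then strictly increasing. The minimizer $\gamma_{\rm B}(\alpha)$ then moves from the first branch to the third at a value $\alpha=\delta_{\rm IT}$. Let $\delta_{\rm AMP}$ be the local maximum value of $\Delta$. The interval $(\delta_{\rm IT},\delta_{\rm AMP})$ is the *hard phase*, in which AMP is not Bayes-optimal.

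**Corollary 6 (Phase transition in the subsample size).** *Let $\delta$ be regular.*

1. *If $\gamma_{\rm AMP}(\delta)=\gamma_{\rm B}(\delta)$, then $\mathcal R(\infty)$ is the full-data Bayes risk, whatever the value of $c$.*
2. *If there is one first-order transition and $\delta_{\rm IT}<\delta<\delta_{\rm AMP}$, then*
$$\mathcal R(\infty)=\begin{cases}\mathrm{mmse}(\gamma_{\rm AMP}(\delta)),& c\delta<\delta_{\rm IT},\\ \mathrm{mmse}(\gamma_{\rm B}(\delta)),& c\delta>\delta_{\rm IT}.\end{cases}$$

Part 1 says that large ensembles of small, heavily overparameterized subsamples can be statistically optimal. Part 2 produces the conjectured computational gap from a purely statistical restriction. It also shows that the gap closes completely once a single subsample crosses the information-theoretic threshold.

### 4.2 The number of bags

By (1), the risk of a fixed learner converges at rate $1/M$. The optimal risk can be slower. Let $T(\gamma)=\delta/(\sigma^2+\mathrm{mmse}(\gamma))$ and $\chi=T'(\gamma^\dagger)$. We have $\chi\in(0,1]$, because $\mathrm{mmse}'<0$ and $\Delta'(\gamma^\dagger)\ge0$.

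**Proposition 7 (Rate in $M$).** *Let $a=\min\{1,\log\chi/\log c\}$. As $M\to\infty$,*
$$\mathcal R(M)-\mathcal R(\infty)\ge M^{-a+o(1)},$$
*with equality if $F_\theta$ is Gaussian. If $c<\chi$, no sequence of base learners with bounded $R_1(h)$ has $R_\infty(h)\to\mathcal R(\infty)$.*

So when $c<\chi$, the members of the ensemble must become arbitrarily bad individually for their average to approach the optimum.

### 4.3 Example: Gaussian signals

For $F_\theta=N(0,\rho)$, Proposition 4 gives the closed recursion
$$\frac1{\mathcal R(M)}=\frac1\rho+\frac{c\delta M}{w\,\big(\sigma^2+\mathcal R(w)\big)},\qquad w=1+c(M-1). \tag{6}$$
Iterating $M\mapsto w$ drives the argument to $1$, where $\mathcal R(1)=e_0$. This expresses $\mathcal R(M)$ as a continued fraction.

Take $\rho=\sigma=1$, $\delta=2$ and $c=1/2$. Evaluating (6) and the formula of Section 3.3 gives these limiting risks.

| $M$ | 1 | 2 | 5 | $\infty$ |
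|---|---|---|---|---|
| Optimal base learner | 0.618 | 0.541 | 0.475 | 0.414 |
| Posterior mean on each subsample | 0.618 | 0.554 | 0.516 | 0.491 |

## 5 Extensions and open directions

- *Model.* We assume isotropic Gaussian features, Gaussian noise and a known signal distribution. For other response models we expect a second nonlinear process like (3) to replace (4b), but we have not proved this.
- *Order of limits.* Theorem 5 does not cover learners whose risk diverges with $n$, combined with ensembles that grow with $n$. It is open whether the threshold in Corollary 6 persists for all subexponential $M$.
- *Aggregation.* We treat linear combinations of learners that each see only their own subsample. Nonlinear aggregation and sequential methods such as boosting are different problems.
- *Computation.* The learner $h_M^\star$ is defined through posterior sampling. We do not claim that it can be computed efficiently.

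## References

- [B+19] J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116, 2019.
- [BK24] P. C. Bellec, T. Koriyama. Asymptotics of resampling without replacement in robust and logistic regression. arXiv:2404.02070.
- [BMDK20] J. Barbier, N. Macris, M. Dia, F. Krzakala. Mutual information and optimality of approximate message-passing in random linear estimation. *IEEE Trans. Inf. Theory* 66, 2020.
- [Bre96] L. Breiman. Bagging predictors. *Machine Learning* 24, 1996.
- [BY02] P. Bühlmann, B. Yu. Analyzing bagging. *Ann. Statist.* 30, 2002.
- [CM22] M. Celentano, A. Montanari. Fundamental barriers to high-dimensional regression with convex penalties. *Ann. Statist.* 50, 2022.
- [CVD+24] L. Clarté, A. Vandenbroucque, G. Dalle, B. Loureiro, F. Krzakala, L. Zdeborová. Analysis of bootstrap and subsampling in high-dimensional regularized regression. *UAI*, 2024.
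- [DF84] P. Diaconis, D. Freedman. Asymptotics of graphical projection pursuit. *Ann. Statist.* 12, 1984.
- [DS20] E. Dobriban, Y. Sheng. WONDER: Weighted one-shot distributed ridge regression in high dimensions. *JMLR* 21, 2020.
- [FJSW26] D. Fu, C. Jones, Y. Sohn, A. S. Wein. Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830.
- [GWSV11] D. Guo, Y. Wu, S. Shamai, S. Verdú. Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inf. Theory* 57, 2011.
- [HM88] P. Hall, M. A. Martin. On bootstrap resampling and iteration. *Biometrika* 75, 1988.
- [KPD+24] T. Koriyama, P. Patil, J.-H. Du, K. Tan, P. C. Bellec. Precise asymptotics of bagging regularized M-estimators. arXiv:2409.15252.
- [Li26] Z. Li. Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988.
- [LJB20] D. LeJeune, H. Javadi, R. Baraniuk. The implicit regularization of ordinary least squares ensembles. *AISTATS*, 2020.
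- [LWK94] J. S. Liu, W. H. Wong, A. Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. *Biometrika* 81, 1994.
- [MW25] A. Montanari, A. S. Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. arXiv:2212.06996.
- [PDK23] P. Patil, J.-H. Du, A. K. Kuchibhotla. Bagging in overparameterized learning: risk characterization and risk monotonization. *JMLR* 24, 2023.
- [RP19] G. Reeves, H. D. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inf. Theory* 65, 2019.
- [SK95] P. Sollich, A. Krogh. Learning with ensembles: how overfitting can be useful. *NeurIPS*, 1995.
- [SS26] M. Sáenz, P. Sur. Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.
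- [SZ82] H. Sompolinsky, A. Zippelius. Relaxational dynamics of the Edwards–Anderson model and the mean-field theory of spin-glasses. *Phys. Rev. B* 25, 1982.
- [Tal11] M. Talagrand. *Mean Field Models for Spin Glasses*. Springer, 2011.
- [Tan02] T. Tanaka. A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors. *IEEE Trans. Inf. Theory* 48, 2002.

---

# Supplement

## A Proofs for results in Section 3

### A.1 Proof of Proposition 1

The risk is convex in $(h_1,\dots,h_M)$ and invariant under permuting them. So it suffices to consider a common learner $h$.

Write $\bar h=\mathbb E[h(I,D_I)\mid D]$. Since $I$ and $I'$ are independent given $D$, we have $(h,\mathcal Kg)=\mathbb E[\bar h^\top\bar g]/p$. Hence $\mathcal K$ is self-adjoint and $0\preceq\mathcal K\preceq1$. Expanding the square,
$$R_M(h)=\rho-2(h,\hat\theta)+(h,\kappa_M(\mathcal K)h).$$
As $\kappa_M\ge1/M$, the minimizer is $\kappa_M(\mathcal K)^{-1}\hat\theta$, and the minimum is as stated. The series follows from $\kappa_M(\lambda)=1-(1-1/M)(1-\lambda)$. ∎

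### A.2 The contraction

Fix $t\ge1$ and $C_0=\gamma_0,C_1,\dots,C_{t-1}$. Call $C_t$ *admissible* if $(C_{|s-u|})_{0\le s,u\le t}$ is positive semidefinite.

**Lemma 8.** *On admissible values, the right side of (4a) is Lipschitz in $C_t$ with constant $(\sigma^2+e_0)/\gamma_0$.*

*Proof.* We first rewrite the process with $\Theta_1$ in place of $\Theta_0$. Write $\xi_s=(C_s/\gamma_0)\xi_0+\tilde\xi_s$, with $\tilde\xi$ independent of $\xi_0$.

The pair $(\Theta_1,B_0)$ has the law of $(\Theta_0,B_0)$ and is independent of $\tilde\xi$. So $\xi_0':=B_0-\gamma_0\Theta_1$ is $N(0,\gamma_0)$ and independent of $(\Theta_1,\tilde\xi)$. Put $\xi'_s=(C_s/\gamma_0)\xi_0'+\tilde\xi_s$. Then $\xi'$ has the law of $\xi$ and is independent of $\Theta_1$. Substitution in (3) gives
$$B_0=\xi_0'+\gamma_0\Theta_1,\qquad B_s=\xi_s'+C_{s-1}\Theta_1+\sum_{u=2}^s(C_{s-u}-C_{s-u+1})\Theta_u\quad(s\ge1).$$
Thus $(\Theta_{s+1},B_{s+1})_{s<t}$ is again the process (3). By induction, $B_t$ has the law of $B_0$.

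In this representation $C_t$ enters only as $\mathrm{Cov}(\xi_0',\xi_t')$. Condition on $\mathcal G=\sigma(\Theta_1,\dots,\Theta_t,\xi_1',\dots,\xi_{t-1}')$. The law of these variables does not depend on $C_t$. Given $\mathcal G$, the pair $(B_0,B_t)$ is Gaussian. Its means and variances do not depend on $C_t$, and its covariance is $C_t$ minus a constant.

For a Gaussian pair with fixed marginals, the Hermite expansion shows that $\mathbb E[f(B_0)f(B_t)]$ is Lipschitz in the covariance, with constant $\|f'(B_0)\|_{L^2}\|f'(B_t)\|_{L^2}$. Apply this given $\mathcal G$ with $f=\eta$, and then use Cauchy–Schwarz. The Lipschitz constant is at most $\mathbb E\,\eta'(B_0)^2$.

This equals $-\mathrm{mmse}'(\gamma_0)$ [GWSV11]. The inequality $\Delta'(\gamma_0)\ge0$ in (2) bounds it by $(\sigma^2+e_0)/\gamma_0$. ∎

Equation (4b) makes $C_t$ an affine function of $Q_t$ with slope $c^t\gamma_0/(\sigma^2+e_0)$. Its composition with (4a) is therefore $c^t$-Lipschitz. So, given the earlier terms, **the equations at lag $t$ have at most one admissible solution.**

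### A.3 One posterior

In Sections A.3–A.7 we rescale so that $\sigma=1$, and write $\alpha=c\delta$.

In this subsection $D=(X,y)$ has $k$ samples, with $k/p\to\alpha$. Let $m=\mathbb E[\theta\mid D]$ and $\hat z=y-Xm=\mathbb E[z\mid D]$. By Jensen's inequality, the coordinates of $m$ and $\hat z$ have bounded moments of all orders. This provides the uniform integrability used below.

We use two *reduced models*. The first deletes one sample. The second deletes the last feature, so that $y=X_{-p}\theta_{-p}+z$, with the entries of $X_{-p}$ still of variance $1/p$. The *reduced* $m$ and $\hat z$ are the corresponding functions of the remaining data.

**Lemma 9.**

1. *The matrices $\mathrm{Cov}(\theta\mid D)$ and $\mathrm{Cov}(z\mid D)$ have operator norm $o_P(p)$. Also $\|\theta-m\|^2/p\to e_0$ and $\|m\|^2/p\to\rho-e_0$ in probability.*
2. *Let $x$ have i.i.d. $N(0,1/p)$ entries, independent of $(\theta,D)$. The conditional law of $x^\top(\theta-m)$ given $(D,x)$ converges weakly in probability to $N(0,e_0)$. If $\|\hat z\|^2/p\to\gamma_0$ in probability, the same holds for $x^\top(z-\hat z)$, with limit $N(0,\alpha-\gamma_0)$.*
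3. *Parts 1 and 2 hold in both reduced models, as does any limit in probability of $\|\hat z\|^2/p$. Under the full model, the reduced $m$ and $\hat z$ differ from the full ones by $o_P(\sqrt p)$ in norm on the remaining coordinates.*

*Proof.* (1) Let $\theta^1,\theta^2$ be independent posterior draws and $q=\theta^{1\top}\theta^2/p$. By the Fact, $|q|\to\rho-e_0$ in probability and $\mathbb Eq\to\rho-e_0$. Hence $q\to\rho-e_0$ in $L^2$. Its conditional expectations given $D$, $(D,\theta^1)$ and $(D,\theta^2)$ have the same limit. Together with $\|\theta\|^2/p\to\rho$, this gives the two norm limits. It also gives
$$\mathbb E\|\mathrm{Cov}(\theta\mid D)\|_F^2=\mathbb E\big[(\theta^1-m)^\top(\theta^2-m)\big]^2=o(p^2).$$
Finally, $z-\hat z=-X(\theta-m)$ and $\|X\|_{\rm op}=O_P(1)$.

(2) This is the argument of [DF84]. By part 1, $\big(x^\top(\theta^1-m),x^\top(\theta^2-m)\big)$ converges in law to two independent $N(0,e_0)$ variables. So the posterior average of each bounded continuous function has the right limiting mean and vanishing variance. For $z$, part 1 gives $\hat z^\top(z-\hat z)=o_P(p)$. Thus $\|z-\hat z\|^2/p\to\alpha-\gamma_0$, and the same proof applies.

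(3) Deleting a sample gives the same model with $k-1$ samples and the same limiting Bayes risk. By Pythagoras' theorem, the posterior mean changes by $o_P(\sqrt p)$.

For the feature, consider three laws of $(\theta_{-p},X_{-p},y)$:

- the marginal of the full model, in which the noise variance is $1+\theta_p^2/p$;
- the reduced model, in which it is $1$;
- the model with noise variance $1-1/p$.

The third is our model with $p-1$ features, after multiplying $(X_{-p},y)$ by a constant. The three laws are $o(1)$ apart in total variation, so their posteriors are $o_P(1)$ apart. Since $\|\theta\|^2/p$ has bounded moments, their posterior means are $o_P(\sqrt p)$ apart, and the limits of $q$, of the Bayes risk and of $\|\hat z\|^2/p$ agree.

In particular, $\mathbb E[\theta_{-p}\mid X_{-p},y]$ in the full model has limiting risk $e_0$. Pythagoras' theorem shows that it is within $o_P(\sqrt p)$ of $m_{-p}$. In both reduced models, the claim for $\hat z=y-Xm$ follows from $\|X\|_{\rm op}=O_P(1)$. ∎

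### A.4 The chain

Run the Markov chain of $\mathcal K$ for $t$ steps, with i.i.d. index sets $I^0,\dots,I^t$. Let $S_u$ be the set of samples present at time $u$, and let $D^u$ be their data. A discarded sample never returns, since a reused index receives a fresh sample. Assumption B and Chebyshev's inequality give, in probability,
$$|S_s\cap S_u|/p=|I^s\cap\dots\cap I^u|/p\ \to\ \delta c^{u-s+1}\qquad(s\le u).$$
We condition on the index sets and treat them as deterministic sequences with these limits.

Let $\theta^0$ be the signal that generates $D^0$. For $u\ge1$, the signal $\theta^u$ is drawn from the posterior given $D^{u-1}$, and it generates the samples in $S_u\setminus S_{u-1}$. By induction, $\theta^u$ and the data on $S_{u-1}\cup S_u$ are distributed as in Assumption A. Here $S_{-1}=\emptyset$.

Let $m^u$ be the posterior mean given $D^u$. Define two vectors, indexed by all samples that ever appear:
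$$\hat z^u_i=(y_i-x_i^\top m^u)\,1\{i\in S_u\},\qquad z^u_i=(y_i-x_i^\top\theta^u)\,1\{i\in S_{u-1}\cup S_u\}.$$
With $\langle a,b\rangle=a^\top b/p$ and $\hat z^{-1}=0$, put
$$Q(s,u)=\langle m^s,m^u\rangle,\qquad C(s,u)=\langle\hat z^s,\hat z^u\rangle,$$
$$\epsilon^u=\theta^u-m^{u-1}\ \ (u\ge1),\qquad \iota^u=z^u-\hat z^{u-1}\ \ (u\ge0).$$

The following relations hold up to $o_P(1)$.

**(O1)** For $s<u$, the vector $\epsilon^u$ is orthogonal to $\theta^s$ and $m^s$, and $\iota^u$ is orthogonal to $z^s$ and $\hat z^s$.

**(O2)** For $u\le s$, we have $\langle\theta^u,m^s\rangle=Q(u,s)$ and $\langle z^u,\hat z^s\rangle=C(u,s)$.

For (O1), the law of $\theta^u$ given the past is the posterior given $D^{u-1}$, so Lemma 9(1) applies. Earlier vectors vanish on $S_u\setminus S_{u-1}$.

For (O2), the future depends on $(\theta^u,D^u)$ only through $D^u$. So the law of $\theta^u$ given $D^u$ and the future is the posterior given $D^u$, and Lemma 9(1) applies again. The vector $\hat z^s$ vanishes on $S_{u-1}\setminus S_u$.

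By Lemma 9(3), both relations also hold for the chains of the reduced models.

**Induction hypothesis.** We prove that $Q(s,u)\to Q_{u-s}$ and $C(s,u)\to C_{u-s}$ in probability, where the limits solve System 1. Assume this for lags below $t$. Pass to a subsequence along which $(Q(0,t),C(0,t))$ converges in law to $(\bar Q,\bar C)$. Sections A.5 and A.6 show that this pair almost surely solves (4) at lag $t$.

Both sections use the same change of measure. We write the law $P$ of the chain as $\Lambda_nP'$, where under $P'$ the remaining variables form a reduced chain. Let $\mathbf G_n$ be the Gram matrix of all the reduced vectors above.

Along a further subsequence, we find the joint $P'$-limit of $\mathbf G_n$, $\Lambda_n$ and the variables attached to the deleted sample or feature. We check that the limits satisfy $\mathbb E[\Lambda\mid\mathbf G]=1$. Le Cam's third lemma then says that the $P$-limit is the $P'$-limit tilted by $\Lambda$.

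By Lemma 9(3), under $P$ the reduced and full versions of $Q(s,u)$ and $C(s,u)$ differ by $o_P(1)$. So in the tilted limit these entries of $\mathbf G$ are $Q_{u-s},C_{u-s}$ at lags below $t$, and $\bar Q,\bar C$ at lag $t$. In limit computations, inner products refer to $\mathbf G$. We write $\mathbb E_u$ for the reduced posterior average given the data at time $u$.

### A.5 Deleting a sample

Fix a sample $(x,y)$ with label $i\in S_0\cap S_t$. Under $P'$, the other samples follow the reduced chain, $x$ is independent of that chain, and $y=x^\top\theta^0+z$ with independent noise $z$. The vectors $m^u$ and $\epsilon^u$ below are the reduced ones. With $L(\theta)=\phi_1(y-x^\top\theta)$, Bayes' rule gives
$$\Lambda_n=\prod_{u=1}^t\frac{L(\theta^u)}{\mathbb E_{u-1}L}.$$

Let $r^u=y-x^\top m^u$. The functions $\phi_1(s)$ and $s\phi_1(s)$ are bounded and Lipschitz, so Lemma 9(2) gives, under $P'$,
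$$\mathbb E_uL=\phi_{1+e_0}(r^u)+o_P(1),\qquad \hat z_i^u=\frac{\mathbb E_u[(y-x^\top\theta)L]}{\mathbb E_uL}=\frac{r^u}{1+e_0}+o_P(1).$$
Here $\hat z_i^u$ is the residual computed from the full data $D^u$.

Given $\mathbf G$, the map $v\mapsto x^\top v$ becomes in the limit a centered linear Gaussian process $G$, with $\mathbb E[G(v)G(v')]=\langle v,v'\rangle$. Thus
$$r^u=z+G(\theta^0-m^u),\qquad\Lambda=\prod_{u=1}^t\frac{\phi_1\big(r^{u-1}-G(\epsilon^u)\big)}{\phi_{1+e_0}(r^{u-1})}.$$

By (O1), the variables $G(\epsilon^u)$ are i.i.d. $N(0,e_0)$. They are independent of $z$ and of the restriction $G_\perp$ of $G$ to the orthogonal complement of the $\epsilon^u$. Moreover, $r^{u-1}$ is a function of $z$, $G_\perp$ and $G(\epsilon^1),\dots,G(\epsilon^{u-1})$.

The $u$-th factor of $\Lambda$ is therefore a conditional density for $G(\epsilon^u)$, and $\mathbb E[\Lambda\mid\mathbf G]=1$. Under the tilted law, $(z,G_\perp)$ keeps its distribution, and
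$$G(\epsilon^u)=\frac{e_0}{1+e_0}\,r^{u-1}+N_u,$$
where $N_u$ is centered and independent of the preceding variables.

Fix $s\le t$, and let $m^s_\perp$ be the part of $m^s$ orthogonal to all $\epsilon^u$. By (O1) and (O2),
$$r^s=z+G(\theta^0-m_\perp^s)-\frac1{e_0}\sum_{u=1}^s\big[Q(u,s)-Q(u-1,s)\big]G(\epsilon^u),$$
and
$$\langle\theta^0-m^0,\theta^0-m^s_\perp\rangle=\langle\theta^0-m^0,\theta^0-m^s\rangle=e_0 .$$
Multiply the first identity by $r^0=z+G(\theta^0-m^0)$ and take tilted expectations given $\mathbf G$. With $\tilde C_s=\mathbb E[r^0r^s\mid\mathbf G]/(1+e_0)^2$, this gives
$$(1+e_0)\tilde C_s=1-\sum_{u=1}^s\big[Q(u,s)-Q(u-1,s)\big]\tilde C_{u-1}. \tag{7}$$
Multiplied by $\delta c^{s+1}$, this is the recursion (4b). Hence $\delta c^{s+1}\tilde C_s=C_s$ for $s<t$, and $\delta c^{t+1}\tilde C_t$ is the value that (4b) assigns to $C_t$ when $Q_t=\bar Q$.

The samples in $S_0\cap S_t$ are exchangeable. So, for bounded continuous $f$,
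$$\mathbb E\big[f(Q(0,t),C(0,t))\,C(0,t)\big]=\frac{|S_0\cap S_t|}{p}\,\mathbb E\big[f(Q(0,t),C(0,t))\,\hat z_i^0\hat z_i^t\big].$$
In the limit, $\mathbb E[f(\bar Q,\bar C)(\bar C-\delta c^{t+1}\tilde C_t)]=0$. Since $\tilde C_t$ is a function of $\bar Q$ and $f$ is arbitrary, $(\bar Q,\bar C)$ satisfies (4b) almost surely.

For $t=0$ this argument gives $C(0,0)\to\alpha/(1+e_0)=\gamma_0$. Lemma 9(1) gives $Q(0,0)\to\rho-e_0=\mathbb E\,\eta(B_0)^2$. This starts the induction, and it verifies the condition in Lemma 9(2).

### A.6 Deleting a feature

Let $t\ge1$. Write $x$ for the last feature of all samples that appear, and $\Theta_u$ for the last coordinate of $\theta^u$. Under $P'$, the remaining variables follow the reduced chain. Independently of it, $x$ has i.i.d. $N(0,1/p)$ entries and the $\Theta_u$ are i.i.d. from $F_\theta$. The vectors $z^u$, $\hat z^u$ and $\iota^u$ below are the reduced ones.

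For a set $S$ of samples, let
$$\ell_S(\vartheta,z)=\exp\big(\vartheta\,x_S^\top z_S-\vartheta^2\|x_S\|^2/2\big),\qquad A_u(\vartheta)=\mathbb E_u\,\ell_{S_u}(\vartheta,z).$$
In $A_u$, the vector $z$ is the residual of a reduced posterior draw. Dividing the transition densities of the two chains gives
$$\Lambda_n=\frac{\prod_{u=0}^t\ell_{S_{u-1}\cup S_u}(\Theta_u,z^u)}{\prod_{u=0}^{t-1}\int A_u\,dF_\theta}.$$
The last coordinate of the full posterior mean is $m_p^u=\int\vartheta A_u\,dF_\theta\big/\int A_u\,dF_\theta$.

Put $B_u=x^\top\hat z^u$. Under $P'$, the residual $z$ in $A_u$ is standard Gaussian and independent of $x$. So $\mathbb EA_u(\vartheta)=1$, and $\mathbb E\ell_{S_u}^2=\mathbb E\exp(\vartheta^2\|x_{S_u}\|^2)$ stays bounded for fixed $\vartheta$. Lemma 9(2) and $\|x_{S_u}\|^2\to\alpha$ then give, for each $\vartheta$,
$$A_u(\vartheta)-\exp(\vartheta B_u-\gamma_0\vartheta^2/2)\to0\quad\text{in probability}.$$

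On an event $\{|B_u|\le K\}$, this difference tends to zero in $L^1$, and its $L^1$ norm is at most $1+\exp(K^2/2\gamma_0)$ for every $\vartheta$. Dominated convergence and the tightness of $B_u$ yield
$$\int A_u\,dF_\theta=Z(B_u)+o_P(1),\qquad m_p^u=\eta(B_u)+o_P(1).$$

Next, $\|x_{S_{u-1}\cup S_u}\|^2$ and $\langle z^u,z^u\rangle$ both equal $|S_{u-1}\cup S_u|/p+o_P(1)$. By (O1), they also equal $\langle\iota^u,\iota^u\rangle+\gamma_01\{u\ge1\}+o_P(1)$.

Let $G$ again be the Gaussian limit of $v\mapsto x^\top v$, so that $B_u=G(\hat z^u)$. Since $z^u=\iota^u+\hat z^{u-1}$, we obtain
$$\Lambda=\prod_{u=0}^t\exp\Big(\Theta_uG(\iota^u)-\tfrac12\Theta_u^2\langle\iota^u,\iota^u\rangle\Big)\cdot\prod_{u=1}^t\frac{\exp(\Theta_uB_{u-1}-\gamma_0\Theta_u^2/2)}{Z(B_{u-1})}.$$

The $\iota^u$ are mutually orthogonal by (O1). So, given the $\Theta_u$, the first product is the density of the shift that adds $\langle\,\cdot\,,\sum_u\Theta_u\iota^u\rangle$ to $G$. By (O1) and (O2),
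$$\langle\hat z^s,\iota^u\rangle=\begin{cases}C(0,s),&u=0,\\ C(u,s)-C(u-1,s),&1\le u\le s,\\ 0,&u>s.\end{cases}$$
After tilting by the first product, we therefore have
$$B_s=\xi_s+C(0,s)\Theta_0+\sum_{u=1}^s\big[C(u,s)-C(u-1,s)\big]\Theta_u .$$
Here $\xi$ is centered Gaussian with covariance $C(\cdot,\cdot)$, and it is independent of the i.i.d. variables $\Theta_u$.

The variable $B_{u-1}$ depends only on $\xi$ and $\Theta_0,\dots,\Theta_{u-1}$. So the second product changes the conditional law of each $\Theta_u$ in turn to $\pi_{B_{u-1}}$. Hence $\mathbb E[\Lambda\mid\mathbf G]=1$, and the tilted process is exactly (3) with $C_t=\bar C$. This value is admissible because $C(\cdot,\cdot)$ is a Gram matrix.

The features are exchangeable, so
$$\mathbb E\big[f(Q(0,t),C(0,t))\,Q(0,t)\big]=\mathbb E\big[f(Q(0,t),C(0,t))\,m_p^0m_p^t\big].$$
Passing to the limit as in Section A.5 shows that $(\bar Q,\bar C)$ satisfies (4a) almost surely.

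### A.7 Proof of Theorems 2 and 3

By Sections A.5 and A.6, every subsequential limit $(\bar Q,\bar C)$ is almost surely an admissible solution at lag $t$. By Section A.2 there is at most one. So a solution exists, and $(Q(0,t),C(0,t))$ converges to it in probability. Stationarity gives the same for all pairs at lag $t$, which completes the induction.

Now let the index sets be random again. Uniform integrability gives
$$\int\lambda^t\,d\mu_n=(\hat\theta,\mathcal K^t\hat\theta)=\mathbb E\,Q(0,t)\to Q_t .$$
The measures $\mu_n$ live on $[0,1]$, so they converge weakly to a measure $\mu$ with moments $Q_t$. Since $\kappa_M^{-1}$ is continuous on $[0,1]$, Proposition 1 yields (5).

For $\nu$, let $\mathcal K$ act on scalar functions of $(I,D_I)$, with the usual $L^2$ inner product. Let $P_i$ be multiplication by $1\{i\in I\}$, and let $g_i=P_i\,\mathbb E[z_i\mid I,D_I]$. Then
$$\mathbb E\,C(0,t)=\frac1p\sum_{i=1}^n\big(g_i,(P_i\mathcal KP_i)^tg_i\big)_{L^2}.$$
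Each $P_i\mathcal KP_i$ is a positive semidefinite contraction. So these are the moments of a finite measure on $[0,1]$, and the same is true of their limits $C_t$. ∎

### A.8 Proof of Proposition 4

**Part 1.** For $x<1$, let $\hat Q(x)=\int(1-x\lambda)^{-1}d\mu$ and $\hat C(x)=\int(1-x\lambda)^{-1}d\nu$. For $|x|<1$, multiply (4b) by $x^t$ and sum over $t$. Using $e_0+Q_0=\rho$, we get
$$\hat C(x)\Big[\sigma^2+\rho-(1-cx)\hat Q(cx)\Big]=\frac{c\delta}{1-cx}.$$
Both sides are analytic on $(-\infty,1)$, so the identity holds there. At $x=1-M$ we have $1-cx=w$, $\hat C(x)=\Gamma(M)/M$ and $\rho-w\hat Q(cx)=\mathcal R(w)$. This is the claim.

**A scalar ensemble problem.** For the other two parts we represent (3) as a Markov chain. Let $H,H'$ be independent isonormal Gaussian processes on $L^2(\nu)$, independent of $\Theta$. Write $\nu f=\int f\,d\nu$, and define
$$Y(f)=\Theta\,\nu f+H(f),\qquad Y'(f)=\Theta\,\nu f+H(\lambda f)+H'\big(\sqrt{1-\lambda^2}\,f\big).$$
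The pair $(Y,Y')$ is exchangeable, and the posterior of $\Theta$ given $Y$ is $\pi_{Y(1)}$.

Let $\mathsf Kg=\mathbb E[g(Y')\mid Y]$. One step of the chain generated by $\mathsf K$ draws $\Theta_u\sim\pi_{Y^{u-1}(1)}$ and sets
$$Y^u(f)=Y^{u-1}(\lambda f)+\Theta_u\,\nu\big((1-\lambda)f\big)+H^u\big(\sqrt{1-\lambda^2}\,f\big),$$
with a fresh isonormal process $H^u$. Unrolling this recursion shows that $B_u=Y^u(1)$ obeys (3), with Gaussian part of covariance $\int\lambda^{|s-u|}d\nu$.

Given $\Theta$, expand $g(Y)$ in Wiener chaos. Let $g_0(\Theta)$ be its mean, and let $g_l(\Theta;\lambda_1,\dots,\lambda_l)$ be its kernels, normalized so that the squared norms add. Mehler's formula gives
$$\mathbb E[g(Y)g(Y')]=\mathbb Eg_0^2+\sum_{l\ge1}\mathbb E\int\lambda_1\cdots\lambda_l\,g_l^2\,d\nu^{\otimes l}.$$
So $\mathsf K$ is a positive semidefinite contraction. By (4a), the spectral measure of $\eta(Y(1))=\mathbb E[\Theta\mid Y]$ is $\mu$. The minimization in Section A.1 now gives, for real $M\ge1$,
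$$\mathcal R(M)=\inf_g\Big\{\tfrac1M\,\mathbb E(g(Y)-\Theta)^2+\big(1-\tfrac1M\big)\mathbb E\big[(g(Y)-\Theta)(g(Y')-\Theta)\big]\Big\}. \tag{8}$$

**Part 2.** Write $\kappa=\kappa_M$. The objective in (8) equals
$$\mathbb E(g_0-\Theta)^2+\sum_{l\ge1}\mathbb E\int\kappa(\lambda_1\cdots\lambda_l)\,g_l^2\,d\nu^{\otimes l}.$$
For $a,b\in[0,1]$,
$$\kappa(ab)-\kappa(a)\kappa(b)=\tfrac1M\big(1-\tfrac1M\big)(1-a)(1-b)\ge0 .$$
So the objective does not increase when $\kappa(\lambda_1\cdots\lambda_l)$ is replaced by $\kappa(\lambda_1)\cdots\kappa(\lambda_l)$.

The resulting expression is the risk of an estimator. To see this, take independent isonormal processes $H_1,H_2$ and write
$$Y(f)=Y^+(f)+H_2(\sqrt{1-\kappa}\,f),\qquad Y^+(f)=\Theta\,\nu f+H_1(\sqrt\kappa\,f).$$
Then $\mathbb E[g(Y)\mid Y^+]$ has conditional mean $g_0(\Theta)$ and kernels $g_l\prod_j\sqrt{\kappa(\lambda_j)}$, so it has exactly that risk.

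The statistic $Y^+(1/\kappa)$ is sufficient for $\Theta$. Given $\Theta$, it is $N(\Gamma(M)\Theta,\Gamma(M))$. So the risk is at least $\mathrm{mmse}(\Gamma(M))$.

If $F_\theta$ is Gaussian, the posterior mean is an affine function of $Y^+(1/\kappa)$. Take $g$ to be the same affine function of $Y(1/\kappa)$. Only the terms $l\le1$ are then present, and both inequalities are equalities.

**Part 3.** Part 2 gives $\mathcal R(\infty)\ge\mathrm{mmse}(\Gamma(\infty))$. For the converse, fix $L\ge1$ and put $V=Y(1/\kappa_L)$ and $V'=Y'(1/\kappa_L)$. Given $\Theta$, these have mean $\Gamma(L)\Theta$ and covariance
$$s^2=\int\lambda\,\kappa_L^{-2}\,d\nu\le\Gamma(L).$$
So we may write $V=\bar V+N$ and $V'=\bar V+N'$. Here $\bar V\sim N(\Gamma(L)\Theta,s^2)$ given $\Theta$, and $N,N'$ are i.i.d. centered Gaussians independent of $(\Theta,\bar V)$.

For any trigonometric polynomial $\psi$, there is a trigonometric polynomial $g$ with $\mathbb Eg(v+N)=\psi(v)$ for all $v$. Insert $g(V)$ in (8) and let $M\to\infty$. This gives $\mathcal R(\infty)\le\mathbb E(\psi(\bar V)-\Theta)^2$.

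Trigonometric polynomials are dense in $L^2$ of the law of $\bar V$, and $s^2\le\Gamma(L)$. Hence $\mathcal R(\infty)\le\mathrm{mmse}(\Gamma(L))$. Let $L\to\infty$. ∎

## B Proofs for results in Section 4

### B.1 Proof of Theorem 5

Since $w\le M$, Proposition 4(2) gives $\mathcal R(w)\ge\mathcal R(M)\ge\mathrm{mmse}(\Gamma(M))$. By Proposition 4(1),
$$\Delta(\Gamma(M))\le\frac{c\delta M}{1+c(M-1)}<\delta\qquad\text{for all real }M\ge1 .$$
The function $\Gamma$ is continuous and $\Gamma(1)=\gamma_0$. So it never reaches $\gamma^\dagger$, and $\gamma_0\le\Gamma(\infty)\le\gamma^\dagger$.

Let $M\to\infty$ in Proposition 4(1) and use Proposition 4(3). This gives $\Delta(\Gamma(\infty))=\delta$. Hence $\Gamma(\infty)=\gamma^\dagger$ and $\mathcal R(\infty)=\mathrm{mmse}(\gamma^\dagger)$.

If $R_1(h)\le K$, then (1) gives $R_M^\star\le K/M+R_\infty(h)$. Letting $n\to\infty$ and then $M\to\infty$ proves the lower bound on $R_\infty(h)$. Conversely, (1) and $R_\infty\le R_1$ show that $R_1(h_M^\star)\le M\rho$ and $R_\infty(h_M^\star)\le R_M^\star$. So these learners approach the bound. ∎

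### B.2 Proof of Corollary 6

The difference $\Phi_\delta(\gamma)-\Phi_{c\delta}(\gamma)=-\frac12(1-c)\delta\log\gamma$ is strictly decreasing. So $\gamma_0\le\gamma_{\rm B}(\delta)$. The inequality is strict, because $\Delta$ takes different values at the two points. Thus
$$\gamma_{\rm AMP}(\delta)\le\gamma^\dagger\le\gamma_{\rm B}(\delta),$$
which proves part 1.

In part 2, the equation $\Delta=\delta$ has the root $\gamma_{\rm AMP}(\delta)$ on the first branch and the root $\gamma_{\rm B}(\delta)$ on the third. The point $\gamma_0$ lies on the first branch if $c\delta<\delta_{\rm IT}$, and on the third if $c\delta>\delta_{\rm IT}$. Since $\Delta$ increases on both branches, $\gamma^\dagger$ is the root on the same branch as $\gamma_0$. ∎

### B.3 Proof of Proposition 7

Let $M_l=1+c^{-l}$, so that $1+c(M_{l+1}-1)=M_l$. Put $d_l=\gamma^\dagger-\Gamma(M_l)$. By Section B.1, $d_l>0$ and $d_l\to0$. Parts 1 and 2 of Proposition 4 give
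$$\Gamma(M_{l+1})\le\Big(1-\frac{1-c}{M_l}\Big)\,T\big(\Gamma(M_l)\big).$$
Since $T(\gamma^\dagger)=\gamma^\dagger$, it follows that
$$d_{l+1}\ge(\chi+o(1))\,d_l+\big((1-c)\gamma^\dagger+o(1)\big)\,c^l .$$
Therefore $d_l\ge\max\{\chi,c\}^{\,l+o(l)}=M_l^{-a+o(1)}$. Also,
$$\mathcal R(M_l)-\mathcal R(\infty)\ge\mathrm{mmse}(\gamma^\dagger-d_l)-\mathrm{mmse}(\gamma^\dagger)=\big(|\mathrm{mmse}'(\gamma^\dagger)|+o(1)\big)\,d_l .$$
Monotonicity of $\mathcal R$ extends the bound from the points $M_l$ to all $M$. If $F_\theta$ is Gaussian, the three displayed inequalities are equalities, and the exponent is exact.

Finally, suppose $R_1(h)\le K$ and $R_\infty(h)\to\mathcal R(\infty)$. Then (1) gives $\mathcal R(M)\le\mathcal R(\infty)+K/M$ for every integer $M$. This is impossible when $c<\chi$, because then $a<1$. ∎
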